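\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

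\title[A short proof of the Feynman--Kac formula for SPDEs]
{A short proof of the Feynman--Kac formula for stochastic Burgers
and stochastic 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hutzenthaler and Link showed that the transition semigroup of a stochastic
Burgers equation, or of a stochastic 2D Navier--Stokes equation, gives the only
viscosity solution of polynomial growth of the associated Kolmogorov backward
equation. The noise may be degenerate and may depend on the state. This article
contains a short proof of their theorem. We mollify the value function of a
finite-dimensional control problem in discrete time and obtain smooth approximate
supersolutions of the infinite-dimensional equation. Uniqueness and existence
both follow from this one construction by elementary calculus. The proof needs
no doubling of variables, no Crandall--Ishii lemma, and no result from the theory
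of viscosity solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Kolmogorov \cite{Kol}, diffusion processes have been studied
through the linear parabolic equations which their expectations solve. For a
stochastic partial differential equation (SPDE)
\begin{equation}\label{eq:spde}
 \mathrm{d}X^x_t=\big(AX^x_t+F(X^x_t)\big)\ud t+B(X^x_t)\ud W_t,\qquad X^x_0=x,
\end{equation}
in a Hilbert space $H$, one expects $u(t,x)=\E[\varphi(X^x_t)]$ to be the only
solution of
\begin{equation}\label{eq:kol}
 \partial_tu(t,x)-\big\langle Ax+F(x),Du(t,x)\big\rangle
 -\tfrac12\tr\big(B(x)^*D^2u(t,x)B(x)\big)=0
\end{equation}
with $u(0,\cdot)=\varphi$. Hutzenthaler \& Link \cite{HL} proved this for a class
of SPDEs with superlinear drift, degenerate multiplicative noise, and unbounded
$\varphi$. The purpose of the present article is to give a much shorter proof.

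Equation \eqref{eq:kol} has to be read in a weak sense, because $u$ can fail to
be differentiable even for smooth coefficients in finite dimensions; see Hairer,
Hutzenthaler \& Jentzen \cite{HHJ}. We keep the notion of viscosity solution of
\cite{HL}, which goes back to Ishii \cite{Ishii} and is recalled in
Definition~\ref{d:visc}. The model case is the following result, which is
Theorem~1.1 in \cite{HL}.

\begin{theorem}\label{t:main}
Let $T\in(0,\infty)$, let $H=L^2((0,1);\R)$, let $A=\Delta$ be the Dirichlet
Laplacian, and let
\[
 F(x)=-\tfrac12(x^2)',\qquad B(x)y=x\cdot(-\Delta)^{-1}y\qquad(x,y\in H).
\]
Let $W$ be an $\id_H$-cylindrical Wiener process with respect to a normal
filtration, for every $x\in H$ let $X^x$ be a mild solution of the stochastic
Burgers equation \eqref{eq:spde} on $[0,T]$, let $\varphi\in C(H,\R)$ grow at
most polynomially, and set $u(t,x)=\E[\varphi(X^x_t)]$. Then $u$ is continuous on
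$[0,T]\times H$ and grows at most polynomially. Among all such functions with
initial value $\varphi$, it is the unique viscosity solution of \eqref{eq:kol}
relative to $h(x)=\frac12\|(-\Delta)^{1/2}x\|^2$.
\end{theorem}

As in Corollary~6.3 in \cite{HL}, mild solutions are adapted with continuous
paths, and uniqueness refers to continuous functions. Theorem~\ref{t:main} is a
special case of Corollary~\ref{c:appl} below. That corollary also contains the
general results of \cite{HL} on Burgers equations (Corollary~6.3) and on 2D
Navier--Stokes equations (Corollary~6.7), with fewer assumptions on $B$. It rests
on Theorems~\ref{t:unique} and~\ref{t:exist}, which treat abstract SPDEs whose
coefficients are Lipschitz continuous on bounded sets.

Earlier uniqueness proofs for viscosity solutions in infinite dimensions follow
two routes. The first route doubles the variables. It is taken in Lions
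\cite{Lions89}, in Ishii \cite{Ishii}, and, for Navier--Stokes equations with
additive noise, in Gozzi, Sritharan \& \'Swi\k{e}ch \cite{GSS}. It is also the
route of \cite{HL}, which contains the only proof of Theorem~\ref{t:main} known
to us. There, uniqueness comes from Stegall's variational principle, a Hilbert
space version of the Crandall--Ishii lemma, and a comparison theorem for fully
nonlinear equations (Theorem~3.8 in \cite{HL}). Existence is a separate argument
(Theorem~4.5 in \cite{HL}), based on the finite-dimensional theory of \cite{HHJ},
a chain rule for semijets, and a stability theorem. We use none of these tools.
In particular, we do not reprove Theorem~3.8 in \cite{HL} or its extension of the
uniqueness statement to time-dependent coefficients, zero-order terms, and
subdomains (Corollary~3.9 in \cite{HL}).

The second route compares a subsolution with smooth approximations of the
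probabilistic candidate $u$. It is due to Lions (Theorem~II.1 in \cite{Lions83}
and Theorem~IV.1 in \cite{Lions88}), and it was used more recently by Cosso \&
Russo \cite{CR} and by Cosso et al.\ \cite{CGKPR}. The approximations are usually
obtained from regularity estimates for approximating equations. \'Swi\k{e}ch \&
Wessels \cite{SW} project and mollify a degenerate Kolmogorov equation with
globally Lipschitz coefficients in a related way, in order to prove uniqueness
for Fokker--Planck equations.

We take the second route, but we need no regularity estimate for $u$. Instead we
use Krylov's method of shaking the coefficients \cite{Kry99,Kry00}, which was
designed for error bounds in numerical analysis; see also Barles \& Jakobsen
\cite{BJ}. The approximation of value functions by smooth one-sided solutions is
also the theme of Fleming \& Vermes \cite{FV}. In our version a controller steers
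a finite-dimensional state. In each time step the controller either stops, or
picks a nearby point $\xi$ from a finite net of a compact set $\cK\subseteq H$
and makes one Euler step with the coefficients frozen at $\xi$. The same step is
available from all neighbouring states. For this reason the mollified value
function is an approximate classical supersolution of the infinite-dimensional
equation \eqref{eq:kol} on $\cK$ (Proposition~\ref{p:smooth}). Compact sets are
enough, since the function $h$ in the definition of viscosity solutions has
compact sublevel sets. What this article adds is the observation that shaking
absorbs the Galerkin error, and that the resulting functions give both uniqueness
and existence.

Apart from textbook stochastic calculus and Sobolev embeddings, we only use two
classical estimates for stochastic convolutions. They are stated in
\eqref{eq:max} and in the proof of Lemma~\ref{l:moments}.

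\subsection{Notation}
Hilbert spaces are real and separable. We identify $H$ with its dual, and we
write $\mathbb S$ for the bounded symmetric operators on $H$ with the operator
norm. The symbols $D$ and $D^2$ denote Fr\'echet derivatives in $x\in H$, and
$HS(U,H)$ is the space of Hilbert--Schmidt operators. For $R\ge0$ we set
$\chi_R(x)=\min\{1,(R+1-\|x\|)^+\}$. The constant $C$ may change from line to
line.

\section{Basic properties of viscosity solutions}

In this section we fix the assumptions, recall the definition of viscosity
solutions, and derive the one consequence of it that the uniqueness proof needs.

\subsection{Setting}\label{ss:setting}
The following assumptions are in force in Sections~2--5. Let $T\in(0,\infty)$,
let $H$ and $U$ be Hilbert spaces, let $(e_n)_{n\in\N}$ be an orthonormal basis
of $H$, and let $Ae_n=-\lambda_ne_n$ with
$0<\lambda_1\le\lambda_2\le\dots\to\infty$. For $r\in\R$ let $H_r$ be the
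interpolation space with norm $\|x\|_r=\|(-A)^rx\|$ and inner product
$\langle\cdot,\cdot\rangle_r$. Let $P_N$ be the orthogonal projection onto
$V_N=\operatorname{span}\{e_1,\dots,e_N\}$. Let $W$ be an $\id_U$-cylindrical
Wiener process with respect to a normal filtration $(\mathbb F_t)_{t\in[0,T]}$.
Let $\alpha\in[0,1)$, $\beta\in[0,\frac12)$, $\vt\in[\frac12,\infty)$, and
$\varphi\in C(H,\R)$, and assume the following.
\begin{enumerate}
\item[(A1)] The maps $F\colon H\to H_{-\alpha}$ and
$B\colon H\to HS(U,H_{-\beta})$ are Lipschitz continuous on bounded sets.
\item[(A2)] For every $R>0$ there is $C_R\ge0$ such that all $x\in H_{2\vt}$ with
$\|x\|\le R$ satisfy
\[
 \|F(x)\|_{\vt-1/2}^2+\|B(x)\|^2_{HS(U,H_\vt)}\le\tfrac12\|x\|^2_{\vt+1/2}+C_R.
\]
\item[(A3)] For every $x\in H$ there is an adapted process $X^x$ with continuous
paths in $H$ and
\[
 X^x_t=e^{tA}x+\int_0^te^{(t-s)A}F(X^x_s)\ud s+\int_0^te^{(t-s)A}B(X^x_s)\ud W_s,
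 \qquad t\in[0,T].
\]
\item[(A4)] For every $R>0$ the family
$\{\varphi(X^x_t)\colon t\in[0,T],\ \|x\|\le R\}$ is uniformly integrable.
\end{enumerate}
We set $u(t,x)=\E[\varphi(X^x_t)]$ and $h(x)=\frac12\|x\|_\vt^2\in[0,\infty]$.
The function $h$ is lower semicontinuous on $H$ and has compact sublevel sets.
We denote by $\cG$ the set of all $w\in C([0,T]\times H,\R)$ which are bounded on
bounded sets and for which, for every $(t,x)$, the family
\[
 \{w(t-\sigma,X^x_\sigma)\colon\sigma\le t\text{ is a stopping time}\}
\]
is uniformly integrable.

\subsection{Definition and a first consequence}
For $x\in H_{2\vt}$, $q\in H$, and $\Gamma\in\mathbb S$ let
\begin{align*}
 G(x,q,\Gamma)&=\langle Ax+F(x),q\rangle+\tfrac12\tr\big(B(x)^*\Gamma B(x)\big),\\
 Lh(x)&=\langle Ax+F(x),(-A)^{2\vt}x\rangle+\tfrac12\|B(x)\|^2_{HS(U,H_\vt)}.
\end{align*}
Both are well defined by (A2), since $2\vt\ge\vt+\frac12\ge1$. For a
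$C^2$-function $\phi$ we write $L\phi(t,x)=G(x,D\phi(t,x),D^2\phi(t,x))$.

\begin{definition}[Viscosity solution]\label{d:visc}
A function $w\in C([0,T]\times H,\R)$ is a \emph{viscosity subsolution} of
\eqref{eq:kol} relative to $h$ if the following holds. Let $\delta>0$, let
$\phi\in C^2((0,T)\times H,\R)$, and suppose that $w-\delta h-\phi\le0$ on
$(0,T)\times H$ with equality at $(t,x)$. Then there are
$(t_n,x_n,a_n,q_n,\Gamma_n)\in(0,T)\times H_{2\vt}\times\R\times H\times\mathbb S$
such that $h(x_n)\to h(x)$,
\[
 (t_n,x_n,a_n,q_n,\Gamma_n)\to
 \big(t,x,\partial_t\phi(t,x),D\phi(t,x),D^2\phi(t,x)\big)
 \quad\text{in }\R\times H\times\R\times H\times\mathbb S,
\]
and
\begin{equation}\label{eq:sub}
 \limsup_{n\to\infty}\big[a_n-G(x_n,q_n,\Gamma_n)-\delta Lh(x_n)\big]\le0.
\end{equation}
The function $w$ is a \emph{viscosity supersolution} if $-w$ is a viscosity
subsolution, and a \emph{viscosity solution} if it is both.
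\end{definition}

\begin{remark}
This is Definition~2.5 in \cite{HL}, relative to $(h,\R\times H,\R\times H_\vt)$,
written out for the linear equation \eqref{eq:kol} and for continuous $w$.
Indeed, the set called $W$ there is $(0,T)\times H_{2\vt}$. The semicontinuous
envelopes of $w\mp\delta h$ along this set equal $w\mp\delta h$, because $h$ is
lower semicontinuous and $h(P_Nx)\to h(x)$. Finally, the relaxed operator in
\cite{HL} is a lower limit along sequences as above, so it is nonpositive if and
only if one such sequence satisfies \eqref{eq:sub}.
\end{remark}

The next lemma removes $h$ and the perturbed derivatives from \eqref{eq:sub}. It
will be used in the proof of Theorem~\ref{t:unique}.

\begin{lemma}[Subsolutions at local maxima]\label{l:localmax}
Let $w$ be a viscosity subsolution which is bounded on bounded sets, let
$\delta>0$, let $\phi\in C^2((0,T)\times H,\R)$ be bounded from below, and let
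$w-\delta h-\phi$ have a finite local maximum at $(t,x)\in(0,T)\times H$, where
$\|x\|<R$. Then there are $(t_n,x_n)\in(0,T)\times H_{2\vt}$ with
$(t_n,x_n)\to(t,x)$, $h(x_n)\to h(x)$, and
\[
 \limsup_{n\to\infty}(\partial_t\phi-L\phi)(t_n,x_n)\le\delta C_R.
\]
\end{lemma}

\begin{proof}
The function $w-\delta h-\phi$ is bounded from above on bounded sets. Add to
$\phi$ a constant and the function $(s,y)\mapsto\zeta(|s-t|^2+\|y-x\|^2)$, where
$\zeta\in C^2(\R)$ vanishes near $0$ and grows fast enough. This makes the
maximum global and equal to $0$, and it does not change the derivatives of $\phi$
near $(t,x)$. Hence Definition~\ref{d:visc} provides a sequence with
\eqref{eq:sub}. For $y\in H_{2\vt}$ with $\|y\|\le R$, assumption (A2) gives
\begin{align*}
 Lh(y)&\le-\|y\|^2_{\vt+1/2}+\|F(y)\|_{\vt-1/2}\|y\|_{\vt+1/2}
   +\tfrac12\|B(y)\|^2_{HS(U,H_\vt)}\le-\tfrac14\|y\|^2_{\vt+1/2}+C_R,\\
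 |G(y,q,\Gamma)|&\le C\big(\|q\|+\|\Gamma\|\big)\big(1+\|y\|^2_{\vt+1/2}\big).
\end{align*}
Since $G$ is linear in $(q,\Gamma)$ and $\phi$ is $C^2$, it follows from
\eqref{eq:sub} that
\[
 (\partial_t\phi-L\phi)(t_n,x_n)\le\delta C_R-\tfrac\delta4\|x_n\|^2_{\vt+1/2}
 +o(1)\big(1+\|x_n\|^2_{\vt+1/2}\big).
\]
For large $n$ the right-hand side is at most $\delta C_R+o(1)$.
\end{proof}

\section{Construction of smooth supersolutions}

The main result of this section is Proposition~\ref{p:smooth}. We first prove a
routine stability lemma for mild solutions and draw two consequences for $u$.
Then we shake the coefficients, following the idea of Krylov \cite{Kry99,Kry00}.

\subsection{Stability of mild solutions}
Fix $p>2$ with $1/p<\min\{1-\alpha,\frac12-\beta\}$. There is a constant $C$ such
that all progressively measurable processes $f$ and $\Phi$ and all stopping times
$\rho\le T$ satisfy
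\begin{multline}\label{eq:max}
 \E\sup_{t\le\rho}\Big\|\int_0^te^{(t-s)A}f_s\ud s
  +\int_0^te^{(t-s)A}\Phi_s\ud W_s\Big\|^p\\
 \le C\,\E\int_0^\rho\Big(\|f_s\|^p_{-\alpha}
  +\|\Phi_s\|^p_{HS(U,H_{-\beta})}\Big)\ud s.
\end{multline}
For the first integral this is H\"older's inequality together with
$\|e^{tA}y\|\le Ct^{-\alpha}\|y\|_{-\alpha}$. For the second integral it is the
factorization inequality of Da Prato, Kwapie\'n \& Zabczyk \cite{DKZ} with an
exponent in $(\frac1p,\frac12-\beta)$; see also Proposition~4.2 in van Neerven,
Veraar \& Weis \cite{NVW}.

\begin{lemma}[Stability]\label{l:stab}
Let $x\in H$ and $R\ge0$. For every $k\in\N$ let $z_k\in H$, let
$\Pi_k\in\{\id,P_1,P_2,\dots\}$, let $\sigma_k\le T$ be a stopping time, let
$\xi^k$ and $f^k$ be progressively measurable $H$-valued processes, and let $Z^k$
be a continuous adapted process with $\|\xi^k\|\le R+\|Z^k\|$ on $[0,\sigma_k)$
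and, for $t\le\sigma_k$,
\begin{equation}\label{eq:Z}
 Z^k_t=e^{tA}z_k+\int_0^te^{(t-s)A}\big(\Pi_kF(\xi^k_s)+f^k_s\big)\ud s
 +\int_0^te^{(t-s)A}\Pi_kB(\xi^k_s)\ud W_s.
\end{equation}
Assume that $z_k\to x$, that $\Pi_k\to\id$ strongly, and that
$\E\int_0^{\sigma_k}(\|\xi^k_s-Z^k_s\|^p+\|f^k_s\|^p)\ud s\to0$. Then
$\sup_{t\le\sigma_k}\|Z^k_t-X^x_t\|\to0$ in probability.
\end{lemma}

\begin{proof}
Write $X=X^x$ and $Y^k=Z^k-\Pi_kX$. Paths of $X$ have compact range, so
$\sup_t\|X_t-\Pi_kX_t\|\to0$ almost surely. Fix $M>0$ and set
\[
 \rho_k=\sigma_k\wedge\inf\{t\colon\|X_t\|\ge M\text{ or }\|Y^k_t\|\ge1\},\qquad
 a_k(t)=\E\sup_{s\le t\wedge\rho_k}\|Y^k_s\|^p<\infty.
\]
Before time $\rho_k$, both $\xi^k$ and $X$ lie in the ball of radius $R+M+1$.
Moreover, $\|\xi^k-X\|\le\|\xi^k-Z^k\|+\|Y^k\|+\|X-\Pi_kX\|$. Therefore
\eqref{eq:max} and (A1) show that $a_k(t)\le C\eps_k+C\int_0^ta_k(s)\ud s$, where
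$C$ does not depend on $k$ and
\[
 \eps_k=\|z_k-\Pi_kx\|^p+\E\int_0^{\rho_k}\big(\|\xi^k_s-Z^k_s\|^p+\|f^k_s\|^p
 +\|X_s-\Pi_kX_s\|^p\big)\ud s.
\]
We have $\eps_k\to0$ by the assumptions and dominated convergence, so Gronwall's
lemma gives $a_k(T)\to0$. For $\eps\in(0,1)$ it holds that
\[
 \P\big(\sup\nolimits_{t\le\sigma_k}\|Y^k_t\|>\eps\big)
 \le\P\big(\sup\nolimits_{t\le T}\|X_t\|\ge M\big)+\eps^{-p}a_k(T).
\]
Letting $k\to\infty$ and then $M\to\infty$ proves the lemma.
\end{proof}

The continuity of $u$ and the Markov property are standard consequences. We
include the proof for completeness.

\begin{lemma}[Continuity and martingale property]\label{l:markov}
It holds that $u\in\cG$, and that $\E[u(t-\sigma,X^x_\sigma)]=u(t,x)$ for all
$(t,x)\in[0,T]\times H$ and all stopping times $\sigma\le t$.
\end{lemma}

\begin{proof}
If $x_k\to x$, then Lemma~\ref{l:stab} with $\xi^k=Z^k=X^{x_k}$ shows that
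$X^{x_k}\to X^x$ uniformly on $[0,T]$ in probability. By (A4), $u$ is therefore
continuous and bounded on bounded sets.

Let $Z^{N,y}$ solve the equation in $V_N$ with globally Lipschitz coefficients
\[
 \mathrm{d}Z=\big(AZ+\chi_N(Z)P_NF(Z)\big)\ud t+\chi_N(Z)P_NB(Z)\ud W,
 \qquad Z_0=P_Ny,
\]
and let $y_N\to y$. Apply Lemma~\ref{l:stab} with $\xi^N=Z^N=Z^{N,y_N}$ and
$\sigma_N=T\wedge\inf\{t\colon\|Z^N_t\|\ge N\}$. Its conclusion forces
$\P(\sigma_N<T)\to0$, so $Z^{N,y_N}\to X^y$ uniformly in probability. Thus, for
bounded continuous $f$, the functions $f^N_r(y)=\E[f(Z^{N,y}_r)]$ and
$f_r(y)=\E[f(X^y_r)]$ satisfy $f^N_r(y_N)\to f_r(y)$. The Markov property in
finite dimensions says that $\E[f(Z^{N,x}_t)\,|\,\mathbb F_s]=f^N_{t-s}(Z^{N,x}_s)$.
Along an almost surely convergent subsequence this yields
$\E[f(X^x_t)\,|\,\mathbb F_s]=f_{t-s}(X^x_s)$. Truncating $\varphi$, we obtain
$u(t-s,X^x_s)=\E[\varphi(X^x_t)\,|\,\mathbb F_s]$ for $s\le t$. This martingale
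has continuous paths, and the remaining claims follow by optional sampling.
\end{proof}

For bounded $g\in C([0,T]\times H,\R)$ we define
\[
 \cS g(t,x)=\sup\big\{\E[g(t-\sigma,X^x_\sigma)]\colon
 \sigma\le t\text{ is a stopping time}\big\}.
\]
The next lemma reduces unbounded functions to bounded ones.

\begin{lemma}[Truncation]\label{l:trunc}
Let $w\in\cG$ and, for $R\ge1$, let $g_R=\chi_{R-1}u+(\chi_R-\chi_{R-1})w$. Then
$g_R$ is bounded and continuous, and $\cS g_R(t,x)\to u(t,x)$ as $R\to\infty$ for
every $(t,x)$.
\end{lemma}

\begin{proof}
We have $g_R=0$ for $\|x\|\ge R+1$, $g_R=u$ for $\|x\|\le R-1$, and
$|g_R-u|\le|u|+|w|$. By Lemma~\ref{l:markov}, every stopping time $\sigma\le t$
therefore satisfies
\[
 \big|\E[g_R(t-\sigma,X^x_\sigma)]-u(t,x)\big|
 \le\E\big[(|u|+|w|)(t-\sigma,X^x_\sigma)\,
 \mathbf 1_{\{\sup_s\|X^x_s\|>R-1\}}\big].
\]
Since $u,w\in\cG$, the right-hand side tends to $0$ uniformly in $\sigma$.
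\end{proof}

\subsection{Shaking the coefficients}
The following proposition is the core of the article. It will be used in the
proofs of both Theorem~\ref{t:unique} and Theorem~\ref{t:exist}.

\begin{prop}[Smooth approximate supersolutions]\label{p:smooth}
Let $g\in C([0,T]\times H,\R)$ be bounded, let $\cK\subseteq H$ be compact and
nonempty, let $(t_0,x_0)\in[0,T)\times H$, and let $\eps>0$. Then there is
$\psi\in C^2(\R\times H,\R)$ with $|\psi|\le\sup|g|$ such that
\begin{enumerate}
\item[(i)] $\psi\ge g-\eps$ on $[0,T]\times\cK$,
\item[(ii)] $\partial_t\psi-L\psi\ge-\eps$ on $[0,T]\times(\cK\cap H_{2\vt})$, and
\item[(iii)] $\psi(t_0,x_0)\le\cS g(t_0,x_0)+\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Extend $g$ to $\R\times H$ so that it is constant in $t$ on $(-\infty,0]$ and on
$[T,\infty)$. For every $\eta\in(0,(T-t_0)/2)$ we construct a function $\psi$,
and we show that it has the required properties when $\eta$ is small.

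\emph{Step 1: Construction.} Choose $N\ge1/\eta$ such that $P=P_N$ satisfies
$\|x-Px\|\le\eta$ for all $x\in\cK$. Choose a smooth probability density
$\varrho$ on $\R\times V_N$ supported in
$\{(s,e)\colon\eta\le s\le2\eta,\ \|Ae\|\le\eta\}$. Next let $\tau>0$ be a step
size with $\tau\le\eta$ and $\lambda_N\tau\le\eta$, and let $\Xi\subseteq\cK$ be
a finite, ordered $\tau$-net of $\cK$. Below, $c$ stands for finitely many
constants which may depend on $N$ and $\varrho$ but not on $\tau$ or $\Xi$. We
take $\tau$ so small that $c\sqrt\tau\le\eta$ for each of them.

By (A1), the maps $b(\xi)=AP\xi+PF(\xi)$ and $\Sigma(\xi)=PB(\xi)$ are bounded
and Lipschitz continuous on $\cK$. For $\xi\in\cK$ and $s\le\tau$ set
\begin{equation}\label{eq:Y}
 Y^\xi_s=s\,b(\xi)+\Sigma(\xi)W_s,\qquad\text{so that}\qquad
 \big(\E\|Y^\xi_s\|^p\big)^{1/p}\le c\sqrt\tau.
\end{equation}
Call $\xi\in\Xi$ \emph{admissible at} $z\in V_N$ if $\|A(P\xi-z)\|\le2\eta$.
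Define $v\colon\R\times V_N\to\R$ recursively by $v(t,z)=g(t,z)$ for $t<\tau$ and
by
\begin{equation}\label{eq:dp}
 v(t,z)=\max\Big(\{g(t,z)\}\cup
 \big\{\E[v(t-\tau,z+Y^\xi_\tau)]\colon\xi\text{ is admissible at }z\big\}\Big)
 \quad\text{for }t\ge\tau.
\end{equation}
By induction, $v$ is Borel measurable, $v\ge g$, and $|v|\le\sup|g|$. Let
\[
 \psi(t,x)=\int_{\R\times V_N}v(t+s,Px+e)\,\varrho(s,e)\ud s\ud e.
\]
Then $\psi$ is smooth, $|\psi|\le\sup|g|$, and the derivatives of $\psi$ up to
order three are bounded by $c$.

\emph{Step 2: Proof of (i).} For $x\in\cK$, the points $(t+s,Px+e)$ in the
integral are within distance $(3+1/\lambda_1)\eta$ of $(t,x)$. Since $v\ge g$,
since $g$ is continuous, and since $[0,T]\times\cK$ is compact, (i) holds for
small $\eta$.

\emph{Step 3: Proof of (ii).} Let $t\in[0,T]$ and $x\in\cK\cap H_{2\vt}$, and
choose $\xi\in\Xi$ with $\|\xi-x\|\le\tau$. For every $(s,e)$ in the support of
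$\varrho$ we have $t+s\ge\tau$ and
$\|A(P\xi-Px-e)\|\le\lambda_N\tau+\eta\le2\eta$. So the same $\xi$ is admissible
at all the points $Px+e$, and integrating \eqref{eq:dp} against $\varrho$ gives
$\psi(t,x)\ge\E[\psi(t-\tau,x+Y^\xi_\tau)]$. By It\^o's formula this means that
\[
 \E\int_0^\tau\Big(\partial_t\psi-\langle b(\xi),D\psi\rangle
 -\tfrac12\tr\big(\Sigma(\xi)^*D^2\psi\,\Sigma(\xi)\big)\Big)
 (t-s,x+Y^\xi_s)\ud s\ge0.
\]
Since $\psi$ depends on $x$ only through $Px$, we have
$L\psi=\langle b(x),D\psi\rangle+\frac12\tr(\Sigma(x)^*D^2\psi\,\Sigma(x))$ at
$(t,x)$. Hence the integrand differs from $(\partial_t\psi-L\psi)(t,x)$ by at
most $c(\tau+\|Y^\xi_s\|)$. Together with \eqref{eq:Y} this shows that
$(\partial_t\psi-L\psi)(t,x)\ge-c\sqrt\tau\ge-\eta$.

\emph{Step 4: Proof of (iii).} As $\psi(t_0,x_0)$ is an average of values of $v$,
there are $t\in[t_0,t_0+2\eta]$ and $z\in V_N$ with $\|A(z-Px_0)\|\le\eta$ and
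$v(t,z)\ge\psi(t_0,x_0)$. We follow an optimal strategy from $Z_0=z$. Suppose
that $Z$ has been constructed up to time $j\tau$. If
$v(t-j\tau,Z_{j\tau})=g(t-j\tau,Z_{j\tau})$, set $\sigma=j\tau$ and stop.
Otherwise let $\xi$ be the first maximizer in \eqref{eq:dp} at the point
$(t-j\tau,Z_{j\tau})$, let $\xi_s=\xi$ for $s\in[j\tau,(j+1)\tau)$, and let
\[
 Z_s=Z_{j\tau}+(s-j\tau)\,b(\xi)+\Sigma(\xi)(W_s-W_{j\tau}),
 \qquad s\in[j\tau,(j+1)\tau].
\]
Then $\sigma$ is a stopping time with $\sigma\le t\le T$. By \eqref{eq:dp} and
the independence of the increments of $W$, the sequence
$j\mapsto v(t-(j\tau\wedge\sigma),Z_{j\tau\wedge\sigma})$ is a martingale. Thus
\begin{equation}\label{eq:rep}
 \psi(t_0,x_0)\le v(t,z)=\E[g(t-\sigma,Z_\sigma)].
\end{equation}
On $[0,\sigma]$ the process $Z$ satisfies \eqref{eq:Z} with the projection $P$
and with $f_s=A(P\xi_s-Z_s)$. For $s\in[j\tau,(j+1)\tau)$ with $s<\sigma$,
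admissibility and the choice of $N$ give
\[
 \|f_s\|\le2\eta+\lambda_N\|Z_s-Z_{j\tau}\|,\qquad
 \|\xi_s-Z_s\|\le\eta+\|f_s\|/\lambda_1.
\]
By \eqref{eq:Y} we get
$(\E[\mathbf 1_{\{s<\sigma\}}\|f_s\|^p])^{1/p}\le2\eta+c\sqrt\tau\le3\eta$.
Moreover $\xi_s\in\cK$, and $z\to x_0$ as $\eta\to0$. So Lemma~\ref{l:stab} shows
that $Z_\sigma-X^{x_0}_\sigma\to0$ in probability as $\eta\to0$.

Let $\sigma'=\sigma\wedge t_0$. Since $t-t_0\le2\eta$, $\sigma-\sigma'\le2\eta$,
and $X^{x_0}$ is continuous, the distance between $(t-\sigma,Z_\sigma)$ and
$(t_0-\sigma',X^{x_0}_{\sigma'})$ tends to $0$ in probability. The second point
lies in the compact set $[0,T]\times X^{x_0}([0,T])$, which does not depend on
$\eta$, and $g$ is bounded and continuous. Consequently
\[
 \E[g(t-\sigma,Z_\sigma)]=\E[g(t_0-\sigma',X^{x_0}_{\sigma'})]+o(1)
 \le\cS g(t_0,x_0)+o(1)\qquad(\eta\to0).
\]
Together with \eqref{eq:rep} this gives (iii), and Proposition~\ref{p:smooth} is
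proved.
\end{proof}

\section{Uniqueness of viscosity solutions}

We now use the functions from Proposition~\ref{p:smooth} as test functions, in
the manner of Lions \cite{Lions83,Lions88}. The next theorem takes the place of
Corollary~3.9 in \cite{HL}.

\begin{theorem}[Comparison with the semigroup]\label{t:unique}
Assume the setting in Section~\ref{ss:setting}, and let $w\in\cG$ be a viscosity
subsolution of \eqref{eq:kol} with $w(0,\cdot)\le\varphi$. Then $w\le u$. In
particular, every viscosity solution $w\in\cG$ with $w(0,\cdot)=\varphi$ equals
$u$.
\end{theorem}

\begin{proof}
By continuity it suffices to show that $w(t_0,x_0)\le u(t_0,x_0)$ for
$(t_0,x_0)\in(0,T)\times H_\vt$. Let $R>\|x_0\|+1$, let
$Q=[0,T)\times\{x\colon\|x\|\le R\}$, and let $g=g_R$ be as in
Lemma~\ref{l:trunc}. Then
\begin{equation}\label{eq:bdry}
 w(t,x)\le g(t,x)\quad\text{for all }(t,x)\in Q\text{ with }t=0
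 \text{ or }\|x\|=R.
\end{equation}
Let $m=\sup_Q|w|+\sup|g|$ and $\delta>0$. Take $\psi$ from
Proposition~\ref{p:smooth} with $\eps=\delta$ and the compact set
$\cK=\{x\colon\|x\|\le R,\ \delta h(x)\le m+1\}$, and set
\[
 \phi(t,x)=\psi(t,x)+\delta(C_R+2)\,t+\frac{\delta T}{T-t},\qquad
 \Phi=w-\delta h-\phi.
\]
We claim that $\Phi\le0$ on $Q$. Suppose not. The function $\Phi$ is upper
semicontinuous, and $\delta h(x)+\delta T/(T-t)<m$ wherever $\Phi(t,x)>0$. Hence
$\Phi$ attains a positive maximum over $Q$ at a point $(t,x)$ with
$\delta h(x)<m$. At this point $w>\psi+\delta\ge g$ by
Proposition~\ref{p:smooth}(i), so \eqref{eq:bdry} shows that $t>0$ and
$\|x\|<R$. Lemma~\ref{l:localmax} now provides points $(t_n,x_n)$ with
\[
 \limsup_{n\to\infty}(\partial_t\phi-L\phi)(t_n,x_n)\le\delta C_R
\]
and with $x_n\in\cK\cap H_{2\vt}$ for large $n$. But
Proposition~\ref{p:smooth}(ii) gives $\partial_t\phi-L\phi\ge\delta(C_R+1)$ at
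these points. This contradiction proves the claim.

The claim and Proposition~\ref{p:smooth}(iii) yield
\[
 w(t_0,x_0)\le\cS g_R(t_0,x_0)
 +\delta\Big(1+h(x_0)+(C_R+2)T+\frac T{T-t_0}\Big).
\]
Let $\delta\to0$ and then $R\to\infty$. By Lemma~\ref{l:trunc} we obtain
$w(t_0,x_0)\le u(t_0,x_0)$. The last assertion follows by applying this to $w$
and $\varphi$ and to $-w$ and $-\varphi$.
\end{proof}

\begin{remark}[Growth measured by a Lyapunov function]
The growth condition in Corollary~3.9 in \cite{HL} can be used in place of
$\cG$. Let $V\in C^2(H,[1,\infty))$ and $\theta\ge0$ satisfy $LV\le\theta V$ on
$H_{2\vt}$. Let $w$ be a viscosity subsolution which is bounded on bounded sets,
with $w(0,\cdot)\le\varphi$ and $\sup_t(w-u)^+(t,x)/V(x)\to0$ as
$\|x\|\to\infty$. Given $\eps>0$ and large $R$, repeat the proof with $g=\chi_Ru$
and with $\phi+\eps e^{\theta t}V$ in place of $\phi$. It gives
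$w\le u+\eps e^{\theta T}V$, and hence $w\le u$.
\end{remark}

\section{Existence of viscosity solutions}

Existence follows from Proposition~\ref{p:smooth} as well. We use the familiar
fact that strict extrema persist under approximation; compare Section~6 in
Crandall, Ishii \& Lions \cite{CIL}. No spatial regularity of $X^x$ is needed.
The next theorem takes the place of Theorem~4.5 in \cite{HL}.

\begin{theorem}[The semigroup is a viscosity solution]\label{t:exist}
Assume the setting in Section~\ref{ss:setting}. Then $u$ belongs to $\cG$ and is
a viscosity solution of \eqref{eq:kol} with $u(0,\cdot)=\varphi$.
\end{theorem}

\begin{proof}
Lemma~\ref{l:markov} shows that $u\in\cG$. Since we may replace $\varphi$ by
$-\varphi$, it suffices to prove that $-u$ is a subsolution. So let $\delta>0$
and $\phi\in C^2((0,T)\times H,\R)$ satisfy $u+\delta h+\phi\ge0$, with equality
at $(t_0,x_0)$. Let $r(t,x)=(|t-t_0|^2+\|x-x_0\|^2)^2$. Adding $r$ to $\phi$ does
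not change its first two derivatives at $(t_0,x_0)$, so we may assume that
$u+\delta h+\phi\ge r$. Fix a closed ball $Q\subseteq(0,T)\times H$ around
$(t_0,x_0)$ on which $\phi$ is bounded.

Let $n\in\N$. By Lemma~\ref{l:trunc} with $w=u$, there is a bounded continuous
$g$ with $g=u$ on $Q$ and $\cS g(t_0,x_0)\le u(t_0,x_0)+1/n$. Take $\psi_n$ from
Proposition~\ref{p:smooth} with $\eps=1/n$ and
\[
 \cK=\{x\colon\delta h(x)\le\sup|g|+\sup\nolimits_Q|\phi|+2\}.
\]
The function $\Psi_n=\psi_n+\delta h+\phi$ is lower semicontinuous, and
$\Psi_n(t_0,x_0)\le2/n$ by Proposition~\ref{p:smooth}(iii). Every $(t,x)\in Q$
with $\Psi_n(t,x)\le2/n$ has $x\in\cK$. So $\Psi_n$ attains its minimum over $Q$
at a point $(t_n,x_n)$ with $x_n\in\cK$. Proposition~\ref{p:smooth}(i) gives
\[
 0\le r(t_n,x_n)\le(u+\delta h+\phi)(t_n,x_n)\le\Psi_n(t_n,x_n)+1/n\le3/n.
\]
Hence $(t_n,x_n)\to(t_0,x_0)$. Since $u+\phi$ is continuous, also
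$h(x_n)\to h(x_0)$.

For large $n$ the point $(t_n,x_n)$ is interior to $Q$. Differentiate $\Psi_n$
there in time and in a direction $y\in H_\vt$. We obtain
$\partial_t(\psi_n+\phi)=0$ and
\[
 \langle D(\psi_n+\phi),y\rangle+\delta\langle x_n,y\rangle_\vt=0,\qquad
 \langle D^2(\psi_n+\phi)y,y\rangle+\delta\|y\|_\vt^2\ge0.
\]
The equality shows that $x_n\in H_{2\vt}$ and
$D(\psi_n+\phi)+\delta(-A)^{2\vt}x_n=0$. By (A2), $B(x_n)\in HS(U,H_\vt)$, so we
may sum the inequality over the images under $B(x_n)$ of an orthonormal basis of
$U$. Together these facts give $L(\psi_n+\phi)+\delta Lh\ge0$ at $(t_n,x_n)$.
With Proposition~\ref{p:smooth}(ii) we conclude that
\[
 (\partial_t\phi-L\phi-\delta Lh)(t_n,x_n)
 \le-(\partial_t\psi_n-L\psi_n)(t_n,x_n)\le1/n.
\]
This is \eqref{eq:sub} with
$(a_n,q_n,\Gamma_n)=(\partial_t\phi,D\phi,D^2\phi)(t_n,x_n)$, and
Theorem~\ref{t:exist} follows.
\end{proof}

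\section{Regularity estimates}

This section contains the two estimates that we need in order to check
(A1), (A2), and (A4) for concrete equations. Both are of a classical type. We
treat the Burgers and Navier--Stokes equations together.

\subsection{Setting}\label{ss:fluid}
Let $\mu\in\R$ and consider one of the following two cases.
\begin{enumerate}
\item[(B)] Let $d=1$, $\gamma=\kappa=0$, and $\cH=L^2((0,1);\R)$, let $\Delta$ be
the Dirichlet Laplacian, and let $\cQ(x,y)=-\frac\mu2(xy)'$.
\item[(NS)] Let $d=2$, $\gamma\in(0,\frac14)$, and $\kappa>0$, let $\cH$ be the
space of divergence-free fields in $L^2(\R^2/\Z^2;\R^2)$, let $\Delta$ be the
periodic Laplacian, and let $\cQ(x,y)$ be the orthogonal projection of
$\mu\operatorname{div}(x\otimes y)$ onto divergence-free fields.
\end{enumerate}
Set $A=\Delta-\kappa$ and $F(x)=\cQ(x,x)+\kappa x$. Let $\cH_r$ be the space with
norm $|x|_r=\|(-A)^rx\|_{L^2}$. The state space is $H=\cH_\gamma$, so that
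$H_r=\cH_{\gamma+r}$. Fix $\vt\ge\frac12$, and fix $\alpha\in(\frac34,1)$ with
\begin{equation}\label{eq:alpha}
 2\gamma+2\alpha-1>d/2.
\end{equation}
In case (B) we identify functions with their odd extensions to $\R/2\Z$. If $x$
and $y$ are odd, then so is $(xy)'$. In both cases $|\cdot|_r$ is then equivalent
on $\cH_r$ to the periodic Sobolev norm $\|\cdot\|_{W^{2r,2}}$, and
\begin{equation}\label{eq:Q}
 |\cQ(x,y)|_{r-1/2}\le C\|x\otimes y\|_{W^{2r,2}}\quad(r\in\R),\qquad
 \langle\cQ(x,x),x\rangle_{L^2}=0\quad(x\in\cH_{1/2}).
\end{equation}

\subsection{Estimates for the nonlinearity and for the solution}

\begin{lemma}[Product estimates]\label{l:prod}
For $r\in[0,\frac14]$ it holds that
\[
 |\cQ(x,y)|_{r-\alpha}\le C|x|_\gamma|y|_r,\qquad
 |\cQ(x,x)|_{\gamma+\vt-1/2}\le C|x|_{\gamma+\alpha-1/2}|x|_{\gamma+\vt}.
\]
\end{lemma}

\begin{proof}
Let $s_1,s_2,s_3\ge0$ have sum $s>d/2$. H\"older's inequality with exponents
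$1/p_i=\frac12-\frac{s_i}{2s}$ and the Sobolev embedding give
$|\int f_1f_2f_3|\le C\prod_i\|f_i\|_{W^{s_i,2}}$. By \eqref{eq:alpha} we may take
$(s_1,s_2,s_3)=(2\gamma,2r,2\alpha-1-2r)$. Duality and \eqref{eq:Q} then yield the
first estimate.

For $s\ge0$ we have $(1+|k|)^s\le C((1+|j|)^s+(1+|k-j|)^s)$. Young's inequality
for the Fourier coefficients therefore shows that
$\|x\otimes x\|_{W^{s,2}}\le C\|\hat x\|_{\ell^1}\|x\|_{W^{s,2}}$. By
\eqref{eq:alpha} and the Cauchy--Schwarz inequality,
$\|\hat x\|_{\ell^1}\le C|x|_{\gamma+\alpha-1/2}$. Taking $s=2\gamma+2\vt$ and
using \eqref{eq:Q} gives the second estimate.
\end{proof}

The next lemma is the usual energy estimate. Most of its proof checks that mild
solutions are regular enough for it.

\begin{lemma}[Moments]\label{l:moments}
Assume that $\|B(x)\|_{HS(U,\cH)}\le C(1+|x|_0)$ for all $x\in\cH_\gamma$, and let
$X^x$ be as in (A3). Then for every $\ell\ge1$ there is a constant $K_\ell$ such
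that all $x\in\cH_\gamma$ and all stopping times $\sigma\le T$ satisfy
\[
 \E\big[(1+|X^x_\sigma|_0^2)^\ell\big]\le K_\ell(1+|x|_0^2)^\ell.
\]
\end{lemma}

\begin{proof}
Write $X=X^x$ and $Y_t=e^{tA}x+\int_0^te^{(t-s)A}B(X_s)\ud W_s$. All function
spaces below refer to paths on $[0,T]$. Since $B(X)\in L^2(HS(U,\cH))$ almost
surely, the energy estimate for linear equations (Theorem~4.2.4 in Liu \&
R\"ockner \cite{LR}, after localization) shows that
$Y\in L^\infty(\cH)\cap L^2(\cH_{1/2})$. By interpolation, $Y\in L^4(\cH_{1/4})$.

Suppose that $X\in L^4(\cH_r)$ for some $r\in[0,\frac14]$; this holds for $r=0$.
As $X$ is bounded in $\cH_\gamma$, Lemma~\ref{l:prod} gives
$F(X)\in L^4(\cH_{r-\alpha})$. Now $X_t-Y_t=\int_0^te^{(t-s)A}F(X_s)\ud s$ and
$|e^{tA}y|_{r+(1-\alpha)/2}\le Ct^{-(1+\alpha)/2}|y|_{r-\alpha}$. So Young's
inequality shows that $X-Y\in L^4(\cH_{r+(1-\alpha)/2})$. After finitely many such
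steps we reach $X\in L^4(\cH_{1/4})$. Since $\cH_{1/4}$ embeds into $L^4$,
\eqref{eq:Q} gives $F(X)\in L^2(\cH_{-1/2})$. Young's inequality in each Fourier
mode then yields $X-Y\in L^2(\cH_{1/2})$, and thus $X\in L^2(\cH_{1/2})$.

We may therefore apply It\^o's formula to $|P_NX|_0^2$ and let $N\to\infty$. By
\eqref{eq:Q},
\[
 \mathrm{d}|X|_0^2=\big(-2\|\nabla X\|_{L^2}^2+\|B(X)\|^2_{HS(U,\cH)}\big)\ud t
 +2\langle X,B(X)\ud W\rangle_{L^2}.
\]
By the linear growth of $B$ and It\^o's formula, there is a constant $\theta$
depending only on $\ell$ and $B$ such that $e^{-\theta t}(1+|X_t|_0^2)^\ell$ is a
nonnegative local supermartingale. This gives the claim with
$K_\ell=e^{\theta T}$.
\end{proof}

\section{Application}

In this section we apply Theorems~\ref{t:unique} and~\ref{t:exist} to the two
equations of Section~\ref{ss:fluid}, and we prove Theorem~\ref{t:main}. A
function on $\cH_\gamma$ or on $[0,T]\times\cH_\gamma$ has \emph{polynomial
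growth} if its modulus is bounded by $C(1+|x|_0^2)^\ell$ for some $C$ and
$\ell\ge1$.

\begin{corollary}[Burgers and 2D Navier--Stokes equations]\label{c:appl}
Assume the setting in Section~\ref{ss:fluid}. Let $\beta\in[0,\frac12)$, let
$\beta_1>0$, let $K\colon[0,\infty)\to(0,\infty)$ be increasing, and let
$B\colon\cH_\gamma\to HS(U,\cH_{\gamma-\beta})$ be Lipschitz continuous on bounded
sets. Assume for all $x\in\cH_{\gamma+2\vt}$ that
\begin{equation}\label{eq:B}
 \|B(x)\|_{HS(U,\cH)}\le C(1+|x|_0),\qquad
 \|B(x)\|^2_{HS(U,\cH_{\gamma+\vt})}
 \le K(|x|_\gamma)\big(1+|x|^2_{\gamma+\vt+1/2-\beta_1}\big).
\end{equation}
For every $x\in\cH_\gamma$ let $X^x$ be a mild solution of \eqref{eq:spde} with
continuous paths in $\cH_\gamma$, and let $\varphi\in C(\cH_\gamma,\R)$ have
polynomial growth. Then $u(t,x)=\E[\varphi(X^x_t)]$ is continuous on
$[0,T]\times\cH_\gamma$ and has polynomial growth. Among all such functions with
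initial value $\varphi$, it is the unique viscosity solution of \eqref{eq:kol}
relative to $h(x)=\frac12|x|^2_{\gamma+\vt}$.
\end{corollary}

\begin{proof}
We check the assumptions of Section~\ref{ss:setting} with $H=\cH_\gamma$.
Assumption (A3) holds by hypothesis, and (A1) follows from the first estimate in
Lemma~\ref{l:prod} with $r=\gamma$. For (A2) we use the interpolation inequality
\[
 \|x\|_r\le\|x\|^{1-r/(\vt+1/2)}\,\|x\|_{\vt+1/2}^{r/(\vt+1/2)},
 \qquad r\in[0,\vt+\tfrac12].
\]
Since $(\alpha-\frac12)+\vt<\vt+\frac12$ and $\beta_1>0$, the second estimate in
Lemma~\ref{l:prod} and \eqref{eq:B} show the following. On every ball of $H$,
both $\|F(x)\|_{\vt-1/2}$ and $\|B(x)\|_{HS(U,H_\vt)}$ are bounded by
$C(1+\|x\|^\nu_{\vt+1/2})$ for some $\nu<1$. This implies (A2).

The first bound in \eqref{eq:B} extends to all $x\in\cH_\gamma$ by density,
continuity, and Fatou's lemma, so Lemma~\ref{l:moments} applies. It shows that $u$
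has polynomial growth. It also shows that the families in (A4) and in the
definition of $\cG$ are bounded in $L^2(\P)$ for functions of polynomial growth.
Hence (A4) holds, and every continuous function of polynomial growth belongs to
$\cG$. Theorems~\ref{t:unique} and~\ref{t:exist} now give the assertion.
\end{proof}

\subsection{Stochastic Burgers equations}
In case (B), the hypotheses of Corollary~\ref{c:appl} are among those of
Corollary~6.3 in \cite{HL}, so that result follows.\footnote{The factor $\frac12$
in front of the second-order term is missing in the displayed equations of
Corollaries~6.3 and~6.7 in \cite{HL}. We read them with this factor, as in
Theorems~1.1 and~4.5 there.} It remains to check \eqref{eq:B} for the model
equation.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Consider case (B) with $\mu=1$ and $U=H$. Let $e_k(r)=\sqrt2\sin(k\pi r)$, so that
$B(x)e_k=(k\pi)^{-2}xe_k$. We have $|xe_k|_0\le\sqrt2\,|x|_0$. For
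$x\in\cH_{1/2}$ the product $xe_k$ vanishes at the boundary, and
$|xe_k|_{1/2}=\|(xe_k)'\|_{L^2}\le Ck\,|x|_{1/2}$. Since $\sum_kk^{-2}<\infty$, it
follows that
\[
 \|B(x)\|_{HS(H,H)}\le C|x|_0,\qquad\|B(x)\|_{HS(H,H_{1/2})}\le C|x|_{1/2}.
\]
As $B$ is linear, Corollary~\ref{c:appl} applies with $\beta=0$ and
$\vt=\beta_1=\frac12$. This proves Theorem~\ref{t:main}.
\end{proof}

\subsection{Stochastic 2D Navier--Stokes equations}
In case (NS) we have $\operatorname{div}(x\otimes x)=(x\cdot\nabla)x$, so
\eqref{eq:spde} is the equation of Corollary~6.7 in \cite{HL}. The local Lipschitz
continuity of $B$ and the second bound in \eqref{eq:B} are hypotheses of that
corollary. It also assumes for $x,y\in\cH_{1/2}$ that
\[
 \|B(x)-B(y)\|^2_{HS(U,\cH)}\le C\big(1+\|x\|^4_{L^4}\big)|x-y|_0^2.
\]
Taking $x=0$, and noting that $B(0)\in HS(U,\cH)$ by the second bound in
\eqref{eq:B}, we obtain the first bound in \eqref{eq:B}. Hence
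Corollary~\ref{c:appl} contains Corollary~6.7 in \cite{HL}. The restriction
$\vt<\frac34-\gamma$ made there is not needed, and neither is the assumed
continuity of $X^x$ in $x$.

\end{document}
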